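\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\dx}{dx}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\lt}{\otimes^{\mathrm L}}
\newcommand{\PP}{\mathbf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
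\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Dominance and finite flat dimension]{On dominant local rings and homomorphisms of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dominant local ring, dominant index, descent, ascent, finite flat dimension, singularity category}

\begin{document}

\begin{abstract}
Let $(R,\m)\to S$ be a local homomorphism of finite flat dimension $d$ between commutative noetherian local rings, with $R$ singular. We prove that if $S$ is dominant in the sense of Takahashi, then $R$ is dominant, the two rings have the same codepth, and their dominant indices satisfy
\[
\dx(R)+1\le (d+1)\bigl(\dx(S)+1-\dim (S/\m S)\bigr).
\]
Equality occurs for all values of $d$ and $\dim(S/\m S)$. This extends Liu's flat descent theorem and shows that uniform dominance descends as well. Conversely, dominance of $R$ and equality of codepths force $S$ to be dominant, provided that the residue field extension is trivial or purely inseparable, or that $R/\m$ is uncountable and algebraically closed.
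\end{abstract}
\maketitle

\section{Introduction}

Following Takahashi \cite{T2023}, a commutative noetherian local ring $R$ is \emph{dominant} if every nonzero object of its singularity category builds the residue field by shifts, cones, and direct summands. The \emph{dominant index} $\dx(R)$, introduced in \cite{T2026}, is the number of cones needed in the worst case, and $R$ is \emph{uniformly dominant} if this number is finite; see \ref{dominant}. Dominance of suitable localizations leads to a classification of the thick subcategories of the singularity category \cite{T2023}, and bounds on $\dx(R)$ lead to bounds on its Orlov spectrum \cite{T2026}.

Many examples have been found recently. Kobayashi and Takahashi \cite{KT} bounded the dominant indices of Burch rings and of several classes of Cohen--Macaulay rings. Uniform dominance was proved for Cohen--Macaulay rings of finite CM type by Mifune and Tanigawa \cite{MT}, and for Golod rings by Kobayashi and Mifune \cite{KM}. Kimura \cite{Kimura} found dominant Gorenstein rings that are not hypersurfaces.

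Less is known about change of rings. Takahashi treated completions and quotients by a regular element; see \cite[Theorem 5.6 and Corollary 5.8]{T2023} and \cite[Section 6]{T2026}. Answering \cite[Question 7.5]{T2023}, Liu \cite[Theorem 1.1]{Liu} showed that dominance descends along every flat local homomorphism. That argument passes through localizing subcategories and gives no estimate for the dominant index. This suggests the following question.

\begin{Question}
Let $R\to S$ be a local homomorphism of finite flat dimension. When is $S$ dominant, and how does $\dx(S)$ control $\dx(R)$?
\end{Question}

Regular local rings are uniformly dominant, so there is nothing to descend unless $R$ is singular. We write $\codepth R=\embdim R-\depth R$. Our main result is the following.

\begin{theorem}\label{T1}
(See \ref{descent}) Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism with $d=\fd_RS<\infty$, where $R$ is singular. If $S$ is dominant, then the following hold.
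\begin{enumerate}[\rm(1)]
\item $R$ is dominant.
\item $\codepth R=\codepth S$, and $R\to S$ is a complete intersection homomorphism.
\item $\dx(R)+1\le(d+1)\bigl(\dx(S)+1-\dim(S/\m S)\bigr)$.
\end{enumerate}
\end{theorem}

Liu's theorem is the case $d=0$ of (1). Parts (2) and (3) go beyond it already for flat maps, where (3) reads
\[
\dx(R)+\dim(S/\m S)\le\dx(S).
\]
For $S=R/(x)$ with $x$ regular, (3) is Takahashi's inequality $\dx(R)\le2\dx(S)+1$ from \cite[Theorem 6.2]{T2026}. Equality in (3) is attained for every pair of values of $d$ and $\dim(S/\m S)$; see Example \ref{sharp}. As an application, $\dx(R)\le\dim R$ for every Cohen--Macaulay local ring of minimal multiplicity; see Corollary \ref{multiplicity}.

Our second result shows that the necessary conditions in Theorem \ref{T1} are also sufficient, under a hypothesis on the residue fields. It applies, for instance, whenever $l=k$ or $k=\mathbb C$.

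\begin{theorem}\label{T2}
(See \ref{ascent}) Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism of finite flat dimension, where $R$ is singular. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $l/k$ is trivial or purely inseparable;
\item $k$ is uncountable and algebraically closed;
\item $k$ is uncountable and $l/k$ is purely transcendental.
\end{enumerate}
Then $S$ is dominant if and only if $R$ is dominant and $\codepth R=\codepth S$. The same equivalence holds for uniform dominance, provided that $l/k$ is finite in case {\rm(a)}.
\end{theorem}

We do not know whether the hypothesis on the residue fields can be removed; see Remark \ref{open}.

The proof of Theorem \ref{T1} is independent of \cite{Liu}. If the codepths differ, then a non-nilpotent class in $\Ext^2_S(l,l)$ prevents every complex extended from $R$ from building $l$. This step is close in spirit to the work of Iyengar, Letz, Liu, and Pollitz \cite{ILLP}, who detect exceptional complete intersection maps by means of thick subcategories. The factor $d+1$ in (3) comes from a Koszul complex; compare the treatment of regular sequences in \cite[Section 6]{KT}. The term $\dim(S/\m S)$ comes from Hochster's canonical element theorem \cite{Hochster}. An earlier use of the homological conjectures to bound the number of cones from below appears in \cite{ABIM}.

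\section{Notation, terminology, and preliminaries}

Rings are commutative and noetherian. A local ring is \emph{singular} if it is not regular. We write $\fd$ and $\pd$ for flat and projective dimension, and $\widehat R$ for the completion of a local ring $R$. Complexes are graded homologically.

\begin{chunk}
\textbf{Singularity category.}
For a ring $R$, let $\D(R)$ be its derived category, with shift $\Sigma$, and let $\D^f_b(R)$ be the subcategory of complexes with finitely generated total homology. The Verdier quotient of $\D^f_b(R)$ by the perfect complexes is the \emph{singularity category} $\D_\sg(R)$; see \cite{Buchweitz}. We abbreviate $\Hom_{\D_\sg(R)}$ to $\sHom_R$. Up to shift, each object of $\D_\sg(R)$ is isomorphic to a finitely generated module. If $(R,\m,k)$ is local, then $X$ is nonzero in $\D_\sg(R)$ exactly when $k\lt_RX$ has unbounded homology.
\end{chunk}

\begin{chunk}\label{thick}
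\textbf{Thick subcategory.}
Let $G$ be an object of a triangulated category $\T$. Put $\thick^0_\T(G)=\{0\}$, and let $\thick^1_\T(G)$ consist of the direct summands of finite direct sums of shifts of $G$. For $n\ge2$, let $\thick^n_\T(G)$ consist of the direct summands of objects $W$ that fit into an exact triangle
\begin{equation}\label{triangle}
G'\longrightarrow W\longrightarrow W'\longrightarrow\Sigma G'
\end{equation}
with $G'\in\thick^1_\T(G)$ and $W'\in\thick^{n-1}_\T(G)$. The union over all $n$ is the thick subcategory $\thick_\T(G)$ generated by $G$. We omit $\T$ when it is a singularity category that is clear from the context.

We use the following facts freely; see \cite[Section 2]{ABIM}. An extension of objects from $\thick^a_\T(G)$ and $\thick^b_\T(G)$ lies in $\thick^{a+b}_\T(G)$. If $Y\in\thick^b_\T(G)$, then $\thick^a_\T(Y)\subseteq\thick^{ab}_\T(G)$. A triangle functor $F$ sends $\thick^n(G)$ into $\thick^n(FG)$.
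\end{chunk}

\begin{chunk}\label{ghost}
\textbf{Ghost morphism.}
A morphism $g$ in $\T$ is \emph{$G$-ghost} if $\Hom_\T(\Sigma^iG,g)=0$ for all $i\in\Z$. We need the inductive step of the well-known ghost lemma, in the following form.

\emph{Suppose that $f\colon Y\to Z$ factors through an object of $\thick^n_\T(G)$, with $n\ge1$. Then there is a morphism $u\colon G'\to Z$ with $G'\in\thick^1_\T(G)$ such that, for each $g\colon Z\to Z'$ with $gu=0$, the morphism $gf$ factors through an object of $\thick^{n-1}_\T(G)$.}

Indeed, $f$ factors through an object $W$ as in \eqref{triangle}, with $W'=0$ if $n=1$. Let $u$ be the composition $G'\to W\to Z$. If $gu=0$, then $W\to Z\to Z'$ factors through $W'$.

The condition $gu=0$ always holds when $g$ is $G$-ghost. Thus, if $Y\in\thick^n_\T(G)$, then a composition of $q$ many $G$-ghost morphisms starting at $Y$ factors through an object of $\thick^{\max\{n-q,0\}}_\T(G)$. In particular, it is zero when $q\ge n$.
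\end{chunk}

\begin{chunk}\label{dominant}
\textbf{Dominant local ring and dominant index.}
A local ring $(R,\m,k)$ is \emph{dominant} if $k\in\thick(X)$ whenever $0\ne X\in\D_\sg(R)$. The condition $k\in\thick(X)$ is equivalent to $k\in\thick_{\D(R)}(R\oplus X)$. The \emph{dominant index} $\dx(R)$ is the infimum of the integers $n\ge-1$ such that $k\in\thick^{n+1}(X)$ for all these $X$. The ring is \emph{uniformly dominant} if $\dx(R)<\infty$. A regular local ring has $\dx(R)=-1$.
\end{chunk}

\begin{chunk}\label{change}
\textbf{Change of rings.}
Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism of finite flat dimension. Then $S\lt_R-$ induces a triangle functor $\D_\sg(R)\to\D_\sg(S)$. It sends nonzero objects to nonzero objects, because $l\lt_S(S\lt_RX)\cong l\otimes_k(k\lt_RX)$.

Suppose that $S$ is also finitely generated as an $R$-module. Then restriction of scalars $\D^f_b(S)\to\D^f_b(R)$ preserves perfect complexes, and it has $S\lt_R-$ as a left adjoint. If $S$ is the quotient of $R$ by a regular sequence of length $c$, then restriction also has the right adjoint
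\[
\RHom_R(S,-)\cong\Sigma^{-c}S\lt_R-.
\]
All these functors preserve perfect complexes. Hence the units and counits pass to the Verdier quotients, and both adjunctions hold for the singularity categories too.
\end{chunk}

\begin{chunk}\label{flat}
\textbf{Flat base change.}
If $R\to B$ is flat and $X,Z\in\D_\sg(R)$, then the natural map
\[
B\otimes_R\sHom_R(X,Z)\longrightarrow\sHom_B(B\otimes_RX,B\otimes_RZ)
\]
is bijective. To see this, represent $Z$ by a bounded below complex $Q$ of finitely generated projective modules, and put $Q_{\ge j}=Q/Q_{<j}$. Each map $Z\to Q_{\ge j}$ has a perfect cone, and a given perfect complex has no nonzero morphisms to $Q_{\ge j}$ for $j\gg0$. It follows that
\[
\sHom_R(X,Z)=\varinjlim_j\Hom_{\D(R)}(X,Q_{\ge j}).
\]
The same formula holds over $B$ for the complex $B\otimes_RQ$, and each term of the direct system commutes with flat base change.
\end{chunk}

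\begin{chunk}\label{Cohen}
\textbf{Cohen factorization.}
Let $(R,\m)\to B$ be a flat local homomorphism. If a sequence $\boldsymbol t$ in the maximal ideal of $B$ is regular on $B/\m B$, then it is regular on $B$, and $B/(\boldsymbol t)$ is flat over $R$; see \cite[Corollary to Theorem 22.5]{Matsumura}. When $B/\m B$ is regular, applying this to a lift of a regular system of parameters gives $\codepth B=\codepth R$.

By \cite[Theorem 1.1]{AFH}, a local homomorphism $R\to S$ with $S$ complete has a \emph{Cohen factorization} $R\to R'\to S$. This means that $R'$ is a complete local ring, $R\to R'$ is flat and local with regular closed fiber, and $R'\to S$ is surjective. If $\fd_RS<\infty$, then $\pd_{R'}S<\infty$ for every such factorization; see \cite[(3.2) and (3.3)]{AFH}. A local homomorphism $R\to S$ is \emph{complete intersection} if, in a Cohen factorization of $R\to\widehat S$, the kernel of $R'\to\widehat S$ is generated by a regular sequence.
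\end{chunk}

\begin{chunk}\label{exceptional}
\textbf{Exceptional homomorphism.}
We call a regular sequence in a local ring \emph{linear} if it is part of a minimal generating set of the maximal ideal. We call a local homomorphism $R\to S$ \emph{exceptional} if
\[
\fd_RS<\infty\quad\text{and}\quad\codepth R=\codepth S.
\]
By Lemma \ref{Nagata} below, the surjective ones are the exceptional complete intersection maps of \cite{ILLP}; see also \cite{Faridian}. Exceptional homomorphisms are closed under composition, and they include the flat local homomorphisms with regular closed fiber.
\end{chunk}

\begin{chunk}\label{canonical}
\textbf{Canonical element.}
Let $(A,\n,l)$ be a local ring of dimension $q$ that contains a field, and let $N$ be the $q$-th syzygy of $l$ in a minimal free resolution. The connecting morphisms of the $q$ short exact sequences of syzygies compose to a morphism $\eta\colon l\to\Sigma^qN$ in $\D(A)$. Hochster's canonical element theorem \cite{Hochster} says that the induced map on local cohomology
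\[
l=\h^0_\n(l)\longrightarrow\h^q_\n(N)
\]
is nonzero. For $q=0$, the morphism $\eta$ is the identity.
\end{chunk}

\section{Descent of dominance}

This section proves Theorem \ref{T1}. We first show that the homomorphism must be exceptional, and then use its structure to count cones. The first lemma is a standard reduction.

\begin{lemma}\label{Nagata}
Let $(A,\m)\to S$ be a surjective local homomorphism with kernel $I$, and assume $\pd_AS<\infty$. There is a linear regular sequence $\boldsymbol x$ in $I$ such that $A_1=A/(\boldsymbol x)$ satisfies $\pd_{A_1}S<\infty$ and $IA_1\subseteq\m^2A_1$. Moreover, $A\to S$ is exceptional if and only if $I=(\boldsymbol x)$.
\end{lemma}

\begin{proof}
Suppose $I\not\subseteq\m^2$. A nonzero ideal of finite projective dimension contains a regular element \cite[Corollary 1.4.7]{BH}, so prime avoidance gives a regular element $x\in I\setminus\m^2$. By Nagata's theorem \cite[Theorem 2.2.3]{Avramov}, we have $\pd_{A/(x)}S<\infty$. Induction on $\embdim A$ now produces $\boldsymbol x$.

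We have $\codepth A_1=\codepth A$ and $\embdim A_1=\embdim S$. Hence the Auslander--Buchsbaum formula gives
\[
\codepth S-\codepth A=\depth A_1-\depth S=\pd_{A_1}S.
\]
This number is zero if and only if $S=A_1$.
\end{proof}

\begin{proposition}\label{rigid}
Let $(A,\m,l)\to S$ be a surjective local homomorphism with $\pd_AS<\infty$. If $l\in\thick_{\D(S)}(S\lt_AY)$ for some $Y\in\D(A)$, then the kernel $I$ of $A\to S$ is generated by a linear regular sequence.
\end{proposition}

\begin{proof}
Replacing $A$ by the ring $A_1$ of Lemma \ref{Nagata} and $Y$ by $A_1\lt_AY$, we may assume $I\subseteq\m^2$. We suppose that $I\ne0$ and derive a contradiction.

Let $K$ be the Koszul complex on a minimal generating set of $\m$. Then $K^S=S\otimes_AK$ is the Koszul complex on a minimal generating set of the maximal ideal of $S$. The sequence $0\to I\otimes_AK\to K\to K^S\to0$ yields an exact sequence
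\[
\h_1(K)\longrightarrow\h_1(K^S)\longrightarrow I/\m I\longrightarrow0.
\]
So we can choose cycles $z_1,\dots,z_r\in K^S_1$, with $r\ge1$, whose classes form a basis of $\h_1(K^S)$, in such a way that the image of $\h_1(K)$ lies in the span of the classes of $z_2,\dots,z_r$.

Let $U$ be an acyclic closure of $l$ over $S$ obtained from $K^S$ by adjoining divided power variables $y_i$ with $\partial y_i=z_i$, followed by variables of degree at least three. Thus
\[
U_{\le1}=K^S_{\le1}\quad\text{and}\quad U_2=K^S_2\oplus Sy_1\oplus\dots\oplus Sy_r.
\]
The resolution $U$ is minimal \cite[Theorem 6.3.5]{Avramov}. Therefore the map $U_2\to l$ that sends $y_1$ to $1$ and kills $K_2^S,y_2,\dots,y_r$ defines a class $\zeta\in\Ext^2_S(l,l)$. By \cite[Theorem 10.2.1]{Avramov}, the classes dual to the variables of $U$ form a basis of a graded Lie algebra whose universal enveloping algebra is $\Ext_S(l,l)$. Since $\zeta$ is one of these classes and has even degree, its powers belong to a Poincar\'e--Birkhoff--Witt basis. In particular, $\zeta^n\ne0$ for all $n$.

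We claim that $\zeta\colon l\to\Sigma^2l$ becomes zero in $\D(A)$. Choose a free resolution $V$ of $l$ over $A$ with $V_{\le1}=K_{\le1}$ and $V_2=K_2\oplus\bigoplus_jAv_j$, where the cycles $\partial v_j$ generate $\h_1(K)$. By the choice of the $z_i$, the image of $\partial v_j$ in $K^S$ equals $\partial w_j$ for some $w_j\in K_2^S+\sum_{i\ge2}Sy_i$. The projection $K_{\le2}\to K^S_{\le2}$ and the assignment $v_j\mapsto w_j$ extend to an $A$-linear quasi-isomorphism $V\to U$. Its composition with the cocycle defining $\zeta$ is zero, which proves the claim.

By adjunction, $\zeta$ is $(S\lt_AY)$-ghost in $\D(S)$. The hypothesis and \ref{ghost} now give $\zeta^n=0$ for some $n$, a contradiction.
\end{proof}

\begin{chunk}\label{setup}
For the next three lemmas, let $(R,\m,k)\to(S,\n,l)$ be an exceptional homomorphism with $S$ complete, and put $q=\dim(S/\m S)$. Fix a Cohen factorization $R\to R'\to S$, and let $P=R'/\m R'$, which is a regular local ring. By Lemma \ref{Nagata}, the kernel $I$ of $R'\to S$ is generated by a regular sequence. So every minimal generating set of $I$ is a regular sequence.

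The ideal $IP$ has height $h=\dim P-q$. By prime avoidance, $I$ has a minimal generating set $y_1,\dots,y_h,z_1,\dots,z_e$ in which $y_1,\dots,y_h$ is regular on $P$. Put
\[
B=R'/(y_1,\dots,y_h)\quad\text{and}\quad\overline B=B/\m B.
\]
Then $B$ is flat over $R$ by \ref{Cohen}, and $\overline B$ is a complete Gorenstein local ring of dimension $q$. Moreover, $S=B/(\boldsymbol z)$ for the $B$-regular sequence $\boldsymbol z=z_1,\dots,z_e$.

The Koszul complex $K(\boldsymbol z;B)$ is a flat resolution of $S$ over $R$. Since $\dim\overline B/(\boldsymbol z)=\dim\overline B$, the ideal $\boldsymbol z\overline B$ lies in a minimal prime of $\overline B$. Hence $\Tor^R_e(S,k)=(0:_{\overline B}\boldsymbol z)\ne0$, and so $e=\fd_RS$.
\end{chunk}

\begin{lemma}\label{kill}
Let $X,Z\in\D_\sg(R)$, and let $u\colon G'\to S\lt_RZ$ be a morphism in $\D_\sg(S)$ with $G'\in\thick^1(S\lt_RX)$. There is a morphism $g\colon Z\to Z'$ in $\D_\sg(R)$ such that
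\[
\cone(g)\in\thick^{e+1}(X)\quad\text{and}\quad(S\lt_Rg)\,u=0.
\]
\end{lemma}

\begin{proof}
We may assume that $G'=S\lt_RX'$, where $X'$ is a finite direct sum of shifts of $X$. By adjunction along $B\to S$, the morphism $u$ corresponds to a morphism $B\otimes_RX'\to K(\boldsymbol z;B)\otimes_RZ$ in $\D_\sg(B)$, naturally in $Z$. So it suffices to prove the following statement for all such $X'$ and $Z$.

\emph{Let $C$ be a complex of finitely generated free $B$-modules concentrated in degrees $0,\dots,j$. For each $v\colon B\otimes_RX'\to C\otimes_RZ$ in $\D_\sg(B)$, there is a morphism $g\colon Z\to Z'$ with $\cone(g)\in\thick^{j+1}(X)$ and $(C\otimes_Rg)v=0$.}

Let $j=0$. By \ref{flat}, there are morphisms $v_1,\dots,v_s\colon X'\to Z$ such that every component of $v$ is a $B$-linear combination of the $B\otimes_Rv_i$. Take for $g$ the morphism from $Z$ to the cone of $(v_1,\dots,v_s)\colon(X')^{s}\to Z$.

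Let $j>0$, and consider the exact sequence $0\to C_{<j}\to C\to\Sigma^jC_j\to0$. The case $j=0$, applied after a shift to the composition of $v$ with $C\otimes_RZ\to\Sigma^jC_j\otimes_RZ$, gives $g_1\colon Z\to Z_1$ with $\cone(g_1)\in\thick^1(X)$ such that $(C\otimes_Rg_1)v$ lifts to a morphism
\[
v'\colon B\otimes_RX'\longrightarrow C_{<j}\otimes_RZ_1.
\]
By induction, there is $g_2\colon Z_1\to Z'$ with $\cone(g_2)\in\thick^j(X)$ and $(C_{<j}\otimes_Rg_2)v'=0$. Then $g=g_2g_1$ satisfies $(C\otimes_Rg)v=0$, and $\cone(g)\in\thick^{j+1}(X)$ by the octahedral axiom.
\end{proof}

\begin{lemma}\label{fiber-ghost}
Let $X\in\D_\sg(R)$, and let $0\to N'\to N\to N''\to0$ be an exact sequence of finitely generated $S/\m S$-modules. The connecting morphism $N''\to\Sigma N'$ is $(S\lt_RX)$-ghost in $\D_\sg(S)$.
\end{lemma}

\begin{proof}
For a finitely generated $P$-module $L$ and $i\in\Z$, put
\[
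T_i(L)=\sHom_{R'}(\Sigma^iR'\otimes_RX,L).
\]
If $L$ is an $S/\m S$-module, then $T_i(L)\cong\sHom_S(\Sigma^iS\lt_RX,L)$ naturally in $L$, by adjunction along $R'\to S$. Hence it is enough to show that every $T_i$ is an exact functor.

By \ref{flat}, the $P$-module $T_i(P)\cong P\otimes_k\sHom_R(\Sigma^iX,k)$ is free. Viewing the elements of $L$ as maps $P\to L$, we obtain natural homomorphisms
\[
T_i(P)\otimes_PL\longrightarrow T_i(L).
\]
We show that they are bijective for all $i$ by induction on $\pd_PL$, which is finite because $P$ is regular. This is clear when $L$ is free. Otherwise, take an exact sequence $0\to L_1\to F\to L\to0$ with $F$ free of finite rank. By the induction hypothesis and the freeness of $T_i(P)$, the maps $T_i(L_1)\to T_i(F)$ are injective for all $i$. The long exact sequence then identifies $T_i(L)$ with the cokernel of $T_i(L_1)\to T_i(F)$, which is $T_i(P)\otimes_PL$. Thus $T_i\cong T_i(P)\otimes_P-$ is exact.
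\end{proof}

\begin{lemma}\label{detect}
Let $\eta\colon l\to\Sigma^qN$ be the morphism of \ref{canonical} for the ring $S/\m S$. There is a morphism
\[
\alpha\colon\Sigma^{e-q}l\longrightarrow S\lt_Rk
\]
in $\D^f_b(S)$ that factors through $\Sigma^{e-q}\eta$ and has the following property: if $g\colon k\to Z$ is a morphism in $\D_\sg(R)$ with $(S\lt_Rg)\alpha=0$ in $\D_\sg(S)$, then $g=0$.
\end{lemma}

\begin{proof}
The ring $S/\m S$ contains $k$, so $\eta$ induces a nonzero map $l\to\h^q(N)$ by \ref{canonical}. Here $\h^q$ denotes local cohomology at the maximal ideal, which may be computed over any of $B$, $\overline B$, and $S/\m S$. The module $\h^q(\overline B)$ is the injective hull of $l$ over $\overline B$, and local duality says that $\gamma\mapsto\h^q(\gamma)$ is a bijection
\[
\Hom_{\overline B}(N,\overline B)\longrightarrow\Hom_{\overline B}(\h^q(N),\h^q(\overline B)).
\]
Hence there is a homomorphism $\gamma\colon N\to\overline B$ such that
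\[
\beta=(\Sigma^q\gamma)\eta\colon l\longrightarrow\Sigma^q\overline B=\Sigma^qB\otimes_Rk
\]
is nonzero on local cohomology. In particular, $\beta\ne0$ in $\D(B)$.

Restriction along $B\to S$ has the right adjoint $\Sigma^{-e}S\lt_B-$; see \ref{change}. So $\beta$ corresponds to a morphism $l\to\Sigma^{q-e}S\lt_Rk$ in $\D^f_b(S)$. This morphism factors through $\eta$, by naturality of the adjunction. Let $\alpha$ be its image under $\Sigma^{e-q}$.

Assume that $(S\lt_Rg)\alpha=0$. The same adjunction gives $\Sigma^q(B\otimes_Rg)\circ\beta=0$ in $\D_\sg(B)$. Choose a sequence $\boldsymbol t$ of length $q$ in the maximal ideal of $B$ that is regular on $\overline B$, and put $B_0=B/(\boldsymbol t)$. By \ref{Cohen}, this sequence is $B$-regular and $B_0$ is flat over $R$. Restriction along $B\to B_0$ has the right adjoint $\Sigma^{-q}B_0\lt_B-$. Therefore $\beta$ corresponds to a nonzero morphism
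\[
\beta_0\colon l\longrightarrow B_0\otimes_Rk
\]
in $\D(B_0)$, and $(B_0\otimes_Rg)\beta_0=0$ in $\D_\sg(B_0)$.

The source and target of $\beta_0$ are modules, so $\beta_0$ is a homomorphism of modules. Let $s\in B_0\setminus\m B_0$ represent $\beta_0(1)$. The surjection $B_0\otimes_Rk\to l$ followed by $\beta_0$ is multiplication by $s$. Hence $s\cdot(B_0\otimes_Rg)=0$. By \ref{flat}, this means that $s\otimes g$ is zero in
\[
B_0\otimes_R\sHom_R(k,Z)=(B_0/\m B_0)\otimes_k\sHom_R(k,Z).
\]
Since $s\notin\m B_0$, we conclude that $g=0$.
\end{proof}

The next proposition is a version of Theorem \ref{T1} for a single object.

\begin{proposition}\label{level}
Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism with $d=\fd_RS<\infty$, where $R$ is singular, and put $q=\dim(S/\m S)$. Let $X\in\D_\sg(R)$, and suppose that $l\in\thick^n(S\lt_RX)$. Then $R\to S$ is exceptional and complete intersection, $n>q$, and
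\[
k\in\thick^{(d+1)(n-q)}(X).
\]
\end{proposition}

\begin{proof}
Replacing $S$ by $\widehat S$ preserves the hypothesis and the numbers $d$, $q$, and $\codepth S$. So we may assume that $S$ is complete. Take a Cohen factorization $R\to R'\to S$. By hypothesis, $l\in\thick_{\D(S)}(S\lt_{R'}Y)$ for $Y=R'\otimes_R(R\oplus X)$. By Proposition \ref{rigid}, the kernel of $R'\to S$ is generated by a linear regular sequence. Thus $R\to S$ is complete intersection, and $\codepth S=\codepth R'=\codepth R$. We are now in the situation of \ref{setup}, with $e=d$.

Put $G=S\lt_RX$ and $m=\max\{n-q,0\}$. By Lemma \ref{fiber-ghost}, the morphism $\eta$ is a composition of $q$ many $G$-ghost morphisms in $\D_\sg(S)$. By \ref{ghost}, the morphism $\alpha$ of Lemma \ref{detect} therefore factors through an object of $\thick^m(G)$.

We construct morphisms $g_i\colon k\to Z_i$ in $\D_\sg(R)$, for $0\le i\le m$, such that $\cone(g_i)\in\thick^{(d+1)i}(X)$ and $(S\lt_Rg_i)\alpha$ factors through an object of $\thick^{m-i}(G)$. Let $g_0$ be the identity. Given $g_i$ with $i<m$, apply \ref{ghost} to $(S\lt_Rg_i)\alpha$ to obtain a morphism $u\colon G'\to S\lt_RZ_i$. Let $g\colon Z_i\to Z_{i+1}$ be the morphism that Lemma \ref{kill} provides for $u$. Then $g_{i+1}=gg_i$ has both properties, by \ref{ghost} and the octahedral axiom.

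At the last step we get $(S\lt_Rg_m)\alpha=0$, so $g_m=0$ by Lemma \ref{detect}. Hence $\Sigma k$ is a direct summand of $\cone(g_m)$, and $k\in\thick^{(d+1)m}(X)$. As $R$ is singular, $k$ is nonzero in $\D_\sg(R)$. This forces $m>0$, that is, $n>q$ and $m=n-q$.
\end{proof}

\begin{theorem}\label{descent}
Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism with $d=\fd_RS<\infty$. If $S$ is dominant (resp.\ uniformly dominant), then so is $R$. If $S$ is dominant and $R$ is singular, then $\codepth R=\codepth S$, the homomorphism is complete intersection, and
\[
\dx(R)+1\le(d+1)\bigl(\dx(S)+1-\dim(S/\m S)\bigr).
\]
\end{theorem}

\begin{proof}
Regular local rings are uniformly dominant, so we may assume that $R$ is singular. Then $\D_\sg(R)\ne0$. Let $X$ be any nonzero object of it. By \ref{change}, $S\lt_RX$ is nonzero in $\D_\sg(S)$. Hence $l\in\thick^n(S\lt_RX)$ for some $n$, and we may take $n=\dx(S)+1$ when this is finite. All the assertions follow from Proposition \ref{level}.
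\end{proof}

\begin{example}\label{sharp}
Let $k$ be a field, and put $A_j=k[\![x,t_1,\dots,t_j]\!]/(x^2)$ for $j\ge0$. Every nonfree finitely generated $A_0$-module has $k$ as a direct summand, so $\dx(A_0)=0$. Theorem \ref{descent} gives $\dx(A_j)\le j$ when applied to the surjection $A_j\to A_0$ that kills the $t_i$. It gives $\dx(A_j)\ge j$ when applied to the inclusion $A_0\to A_j$. Thus $\dx(A_j)=j$.

For $d,q\ge0$, the composition $A_d\to A_0\to A_q$ has flat dimension $d$, and its closed fiber has dimension $q$. Both sides of the inequality in Theorem \ref{descent} equal $d+1$.
\end{example}

\begin{remark}
Finite flat dimension cannot be omitted from Theorem \ref{descent}, since every local ring maps onto its residue field, which is dominant. The singularity of $R$ is also needed for the last assertions. The map $k\to A_0$ changes the codepth, and the inequality fails for $k\to k[\![t]\!]$.
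\end{remark}

The equality of codepths is a strong obstruction to dominance.

\begin{corollary}
Let $(R,\m)$ be a singular local ring.
\begin{enumerate}[\rm(1)]
\item If $R\to S$ is a flat local homomorphism and $S/\m S$ is not a complete intersection, then $S$ is not dominant.
\item If $I\subseteq\m^2$ is a nonzero ideal of finite projective dimension, then $R/I$ is not dominant.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $S$ is dominant, then $R\to\widehat S$ is exceptional by Theorem \ref{descent}. In \ref{setup} we have $e=0$, so $\widehat S/\m\widehat S=P/(y_1,\dots,y_h)$ is a complete intersection.

(2) The proof of Lemma \ref{Nagata} gives $\codepth R/I-\codepth R=\pd_RR/I>0$. Apply Theorem \ref{descent}.
\end{proof}

For arbitrary residue fields, the rings in the next corollary were shown to be dominant in \cite{Liu}, and the bound $\dx(R)\le\embdim R$ for minimal multiplicity was obtained in \cite{KM}. We enlarge the residue field in the same way as in \cite{Liu}.

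\begin{corollary}\label{multiplicity}
Let $(R,\m)$ be a Cohen--Macaulay local ring. If $R$ has minimal multiplicity, or if $R$ is not Gorenstein and has multiplicity at most $5$, then $\dx(R)\le\dim R$.
\end{corollary}

\begin{proof}
We may assume that $R$ is singular. Let $S$ be the completion of $R[t]_{\m R[t]}$. It is flat over $R$, its maximal ideal is $\m S$, and its residue field is infinite. Hence $S$ is Cohen--Macaulay, its dimension, embedding dimension, and multiplicity agree with those of $R$, and it is Gorenstein only if $R$ is. By \cite[Theorem 1.2(1)]{KT}, the corollary holds for complete rings with infinite residue field. So Theorem \ref{descent} gives $\dx(R)\le\dx(S)\le\dim S=\dim R$.
\end{proof}

\section{Ascent of dominance}

This section proves Theorem \ref{T2}. Throughout, $\PP$ stands for one of the two properties ``dominant'' and ``uniformly dominant''.

\begin{chunk}\label{Takahashi}
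Let $(R,\m)$ be a local ring satisfying $\PP$. Takahashi proved that $R/(x)$ satisfies $\PP$ for every regular element $x\in\m\setminus\m^2$; see \cite[Theorem 5.6]{T2023} and \cite[Theorem 6.2]{T2026}. Hence $\PP$ passes to quotients by linear regular sequences.

It also passes to $\widehat R$; compare \cite[Corollary 5.8]{T2023}. Indeed, if $\m=(x_1,\dots,x_n)$, then $R[\![t_1,\dots,t_n]\!]$ satisfies $\PP$ by descent along its surjection onto $R$, and $\widehat R$ is its quotient by the linear regular sequence $t_1-x_1,\dots,t_n-x_n$.
\end{chunk}

\begin{chunk}\label{inflation}
Let $(R,\m,k)$ be a local ring. For each field extension $l/k$, there is a flat local homomorphism $R\to S$ such that $\m S$ is the maximal ideal of $S$ and $S/\m S\cong l$ over $k$. Moreover, consider a directed system of local rings whose transition maps are flat and extend maximal ideals to maximal ideals. Its direct limit is a noetherian local ring and is flat over each term. For both facts, see \cite[Chapter 0, (10.3.1) and (10.3.1.3)]{EGA}.
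\end{chunk}

We first show that, for a fixed ring $R$, ascent along an exceptional homomorphism depends only on the residue field extension. The use of a fiber product follows the comparison of Cohen factorizations in \cite{AFH}.

\begin{proposition}\label{compare}
Let $(R,\m,k)\to(S_i,\n_i,l_i)$, for $i=1,2$, be exceptional homomorphisms. Assume that $l_1$ embeds into $l_2$ over $k$. If $S_2$ satisfies $\PP$, then so does $S_1$.
\end{proposition}

\begin{proof}
By \ref{inflation}, there is a flat local homomorphism $S_1\to S_1'$ with closed fiber $l_2$, and we may take $S_1'$ to be complete. The composition $R\to S_1'$ is exceptional, and by Theorem \ref{descent} it is enough to show that $S_1'$ satisfies $\PP$. By \ref{Takahashi}, we may also replace $S_2$ by its completion. Thus we may assume that $S_1$ and $S_2$ are complete, with the same residue field $l$ over $k$.

Put $T=S_1\times_lS_2$. The projections $T\to S_i$ are surjective and their kernels intersect in zero, so $T$ is noetherian. It is local with maximal ideal $\n_1\oplus\n_2$, whose powers are $\n_1^j\oplus\n_2^j$, so it is complete. Take a Cohen factorization $R\to R'\to T$ of the induced homomorphism. Then $R\to R'\to S_i$ is a Cohen factorization for $i=1,2$. In particular, $\pd_{R'}S_i<\infty$ and $\codepth R'=\codepth S_i$.

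Theorem \ref{descent}, applied to $R'\to S_2$, shows that $R'$ satisfies $\PP$. By Lemma \ref{Nagata}, the ring $S_1$ is the quotient of $R'$ by a linear regular sequence. It satisfies $\PP$ by \ref{Takahashi}.
\end{proof}

\begin{lemma}\label{inseparable}
Let $(R,\m,k)$ be a local ring with $\operatorname{char}k=p>0$. Let $a\in R$ be an element whose image in $k$ is not a $p$-th power, and put $S=R[t]/(t^p-a)$. If $R$ satisfies $\PP$, then so does $S$.
\end{lemma}

\begin{proof}
The ring $S$ is finite free over $R$ and local with maximal ideal $\m S$. Let $l=S\otimes_Rk$ be its residue field. Let $K$ be the Koszul complex over $S$ on a minimal generating set of $\m S$, and let $r$ be the size of this set.

Fix $0\ne X\in\D_\sg(S)$, and put $Y=K\otimes_SX$. Then $Y\in\thick^{r+1}(X)$, and multiplication by any element of $\m$ is null-homotopic on $Y$. The complex $k\lt_RY\cong l\lt_SY$ has $l\lt_SX$ as a direct summand, so $Y$ is nonzero in $\D_\sg(R)$. Hence $k\in\thick^n(Y)$ in $\D_\sg(R)$ for some $n$, and we may take $n=\dx(R)+1$ when this is finite. Base change gives $l\in\thick^n(W)$ in $\D_\sg(S)$, where $W=S\otimes_RY$ and $S$ acts through the left factor. We shall prove that
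\begin{equation}\label{W}
W\in\thick^{2p}_{\D^f_b(S)}(Y).
\end{equation}
This yields $l\in\thick^{2p(r+1)n}(X)$, which proves the lemma for both properties.

Write $E=S\otimes_RS=S[u]/(u^p-t^p)$ and $\delta=u-t$. In $S[u]$ we have $u^p-t^p=\delta f$, where $\delta$ and $f$ are monic in $u$ and hence regular. So $(0:_E\delta)=fE\cong E/\delta E\cong S$, and there is an exact sequence of $E$-modules
\[
0\longrightarrow S\longrightarrow E\xrightarrow{\ \delta\ }E\longrightarrow S\longrightarrow0.
\]
Its terms are free over the right factor $S$ of $E$. Tensoring with $Y$ over that factor gives an exact sequence of complexes of $E$-modules
\[
0\longrightarrow Y\longrightarrow W\xrightarrow{\ \delta\ }W\longrightarrow Y\longrightarrow0.
\]
Restricting to the left factor, we get $\cone(\delta\colon W\to W)\in\thick^2_{\D^f_b(S)}(Y)$. By the octahedral axiom, $\cone(\delta^p\colon W\to W)\in\thick^{2p}_{\D^f_b(S)}(Y)$.

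Finally, $\delta^p\in pE\subseteq\m E$. Each element of $\m$ is $E$-linearly null-homotopic on $W=E\otimes_SY$, and hence so is $\delta^p$. Therefore $\cone(\delta^p)\cong W\oplus\Sigma W$, and \eqref{W} follows.
\end{proof}

The last ingredient is a standard argument of L\"owenheim--Skolem type.

\begin{lemma}\label{countable}
Let $(A,\m)$ be a local ring. Every countable subset of $A$ lies in a countable noetherian local subring $(A_0,\m_0)$ such that $A$ is flat over $A_0$ and $\m_0A=\m$.
\end{lemma}

\begin{proof}
Let $C_1$ be a countable subring that contains the given subset and a generating set of $\m$. Given $C_i$, choose a countable subring $C_{i+1}\supseteq C_i$ that contains the inverses of the elements of $C_i\setminus\m$ and also, for each finite sequence $a_1,\dots,a_s$ in $C_i$, the coordinates of a finite generating set of the kernel of $(a_1,\dots,a_s)\colon A^s\to A$. The rings $C_i$ need not be noetherian.

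The union $A_0$ of the $C_i$ has the unique maximal ideal $\m_0=\m\cap A_0$, and $\m_0A=\m$. Every $A$-linear relation among elements of $A_0$ is an $A$-linear combination of relations with coefficients in $A_0$. By the equational criterion, $A$ is flat over $A_0$. It is then faithfully flat, so $A_0$ is noetherian.
\end{proof}

\begin{theorem}\label{ascent}
Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism of finite flat dimension, where $R$ is singular. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $l/k$ is trivial or purely inseparable, and it is finite if $\PP$ is uniform dominance;
\item $k$ is uncountable and algebraically closed;
\item $k$ is uncountable and $l/k$ is purely transcendental.
\end{enumerate}
Then $S$ satisfies $\PP$ if and only if $R$ satisfies $\PP$ and $\codepth R=\codepth S$.
\end{theorem}

\begin{proof}
The ``only if'' part is contained in Theorem \ref{descent}. Conversely, assume that $R$ satisfies $\PP$ and that $R\to S$ is exceptional. By Proposition \ref{compare}, it is enough to find one exceptional homomorphism from $R$ to a ring that has residue field $l$ over $k$ and satisfies $\PP$.

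(a) If $l=k$, take the identity of $R$. Otherwise, let $p=\operatorname{char}k$. Choose a well-ordered chain of fields $(l_\mu)$ from $k$ to $l$ in which $l_{\mu+1}$ is obtained from $l_\mu$ by adjoining a new $p$-th root, and in which unions are taken at limit ordinals. Define local rings $R_\mu$ with residue fields $l_\mu$ as follows. Start with $R$, use the construction of Lemma \ref{inseparable} at successor ordinals, and take direct limits at limit ordinals. By \ref{inflation}, each $R_\mu$ is noetherian and flat over the earlier rings, with maximal ideal $\m R_\mu$.

If $l/k$ is finite, then the chain is finite and Lemma \ref{inseparable} finishes the proof. In the remaining case $\PP$ is dominance, and we also have to treat a limit ordinal $\lambda$. Assume that $R_\mu$ is dominant for all $\mu<\lambda$, and let $M$ be a finitely generated $R_\lambda$-module of infinite projective dimension. Then $M\cong R_\lambda\otimes_{R_\mu}M_\mu$ for some $\mu<\lambda$ and some finitely generated $R_\mu$-module $M_\mu$, which has infinite projective dimension by flatness. Thus $l_\mu\in\thick(M_\mu)$, and base change gives $l_\lambda\in\thick(M)$. So $R_\lambda$ is dominant.

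(b) and (c). By \ref{inflation}, we may assume that $S$ is flat over $R$ and $\n=\m S$. In particular, $R\subseteq S$. Suppose that $S$ does not satisfy $\PP$. Then for each $n\ge0$ there is a finitely generated $S$-module $M_n$ of infinite projective dimension with $l\notin\thick^n(M_n)$. When $\PP$ is dominance, we take all $M_n$ equal, with the same presentation.

Use Lemma \ref{countable} to choose a countable local subring $(R_0,\m_0,k_0)$ of $R$. Use it again to choose a countable local subring $(S_0,\n_0,l_0)$ of $S$ that contains $R_0$ and the entries of a presentation matrix of each $M_n$. These matrices present $S_0$-modules $M_n'$ with $S\otimes_{S_0}M_n'\cong M_n$. Since $S$ is flat over $S_0$ and $S\otimes_{S_0}l_0=l$, each $M_n'$ has infinite projective dimension and $l_0\notin\thick^n(M_n')$. Hence $S_0$ does not satisfy $\PP$.

The ring $S$ is flat over $R_0$ and faithfully flat over $S_0$, so the local homomorphism $R_0\to S_0$ is flat. The four rings $R_0,R,S,S_0$ have the same codepth by \ref{Cohen}. Therefore $R_0\to S_0$ and $R_0\to R$ are exceptional.

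We claim that $l_0$ embeds into $k$ over $k_0$. Being uncountable, $k$ has uncountable transcendence degree over each of its countable subfields. In case (b), the claim follows because $l_0$ is countable and $k$ is algebraically closed. In case (c), write $l=k(\Theta)$ with $\Theta$ algebraically independent over $k$. Then $l_0\subseteq k_1(\Theta_1)$ for a countable field $k_1$ between $k_0$ and $k$ and a countable subset $\Theta_1$ of $\Theta$. Sending $\Theta_1$ to a family in $k$ that is algebraically independent over $k_1$ gives the embedding.

Now Proposition \ref{compare}, applied to $R_0\to S_0$ and $R_0\to R$, shows that $S_0$ satisfies $\PP$. This is a contradiction.
\end{proof}

\begin{remark}\label{open}
Two questions are left open.

First, we do not know whether Theorem \ref{ascent} holds for every residue field extension. By Proposition \ref{compare}, this is equivalent to asking whether $\PP$ ascends along all flat local homomorphisms $(R,\m)\to(S,\n)$ with $\m S=\n$. Our arguments do not cover finite separable extensions such as $\mathbb C/\mathbb R$.

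Second, in the setting of Theorem \ref{T1}, put $q=\dim(S/\m S)$. We do not know whether the additive bound $\dx(R)\le\dx(S)+d-q$ always holds. It coincides with our bound when $d=0$ or $\dx(S)=q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Avramov}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math., vol. 166, Birkh\"auser, Basel, 1998, pp.~1--118.

\bibitem{ABIM}
L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{AFH}
L.~L. Avramov, H.-B. Foxby, and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, 1998.

\bibitem{Buchweitz}
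R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol. 262, Amer. Math. Soc., 2021.

\bibitem{Faridian}
H.~Faridian, \emph{Bounds on Gorenstein dimensions and exceptional complete intersection maps}, arXiv:2402.06834.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{11} (1961).

\bibitem{Hochster}
M.~Hochster, \emph{Canonical elements in local cohomology modules and the direct summand conjecture}, J. Algebra \textbf{84} (1983), 503--553.

\bibitem{ILLP}
S.~B. Iyengar, J.~C. Letz, J.~Liu, and J.~Pollitz, \emph{Exceptional complete intersection maps of local rings}, Pacific J. Math. \textbf{318} (2022), 275--293.

\bibitem{Kimura}
K.~Kimura, \emph{Thick subcategories over weakly symmetric algebras with radical cube zero}, arXiv:2609.05781.

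\bibitem{KM}
T.~Kobayashi and Y.~Mifune, \emph{Uniform dominance of Golod local rings}, arXiv:2611.28910.

\bibitem{KT}
T.~Kobayashi and R.~Takahashi, \emph{On the ubiquity of uniformly dominant local rings}, arXiv:2603.10810.

\bibitem{Liu}
J.~Liu, \emph{On Takahashi's descent question about dominant local rings}, arXiv:2608.14283.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge University Press, 1986.

\bibitem{MT}
Y.~Mifune and G.~Tanigawa, \emph{Contravariantly finite resolving subcategories over commutative local rings are trivial ones}, arXiv:2608.25626.

\bibitem{T2023}
R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), no.~9, 7259--7318.

\bibitem{T2026}
R.~Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of singularity categories}, Math. Z. \textbf{312} (2026), no.~4, Paper No. 117.

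\end{thebibliography}
\end{document}
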